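# The Cost of a Strategy Quantifier: HyperATL* Model Checking, Structure by Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** HyperATL* specifies hyperproperties of multi-agent systems. Model checking its linear formulas with $k$ complex and $l\ge1$ simple quantifiers is $(2k+l-1)$-EXPSPACE-complete in the worst case over all game structures. In this paper, we determine the complexity for each individual structure whose labels reveal its states and moves. Either the problem is in PSPACE, or it is $(c(k)+l-1)$-EXPSPACE-complete, where $c(k)$ is $k$, $k+\min(k,1)$, $\lceil 3k/2\rceil$, or $2k$. The case that applies is read off from the order in which the players can leave cycles. In particular, on some structures a strategy quantifier costs exactly one and a half exponentials. The upper bounds hold for all game structures.

## 1 Introduction

Many security requirements relate several executions of a system. In a multi-agent system, executions are outcomes of games, and one asks whether a coalition can enforce such a relation. The logic HyperATL* of Beutner and Finkbeiner [2] extends alternating-time temporal logic [1] to express these questions. For example,
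$$\forall\pi_1.\ \langle\!\langle A\rangle\!\rangle\pi_2.\ \Box(o_{\pi_1}\leftrightarrow o_{\pi_2})$$
says that the coalition $A$ can reproduce the output of every execution, whatever the other agents do.

A quantifier is *simple* if its coalition is empty or full, and *complex* otherwise. By [2, 3], model checking linear (that is, prenex) formulas with $k$ complex and $l\ge1$ simple quantifiers is $(2k+l-1)$-EXPSPACE-complete in the size of the formula. The upper bound treats all structures alike, and the lower bound uses a structure built for the purpose. Neither tells us whether a given system needs two exponentials per complex quantifier. In this paper, we answer that question.

**One and a Half Exponentials.** Suppose one agent configures a device and then hands control to a second agent for good. A strategy quantifier now behaves like a prefix $\exists u\forall v$, so one might still expect it to cost two exponentials. However, eliminating $\forall v$ and $\exists u$ from an alternating automaton and determinizing the result costs three exponentials, and on a deterministic automaton the next strategy quantifier is free. Two quantifiers thus cost three exponentials instead of four. We show that this is optimal, and we identify the structures on which it happens.

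**Contributions.**

- We divide game structures into five classes by patterns of at most four decisions.
- We give an algorithm for each class. Outside one class, the saving over [2, 3] grows linearly with $k$.
- We prove matching lower bounds for every non-flat structure whose labels reveal its states and moves. In particular, the bound of [2] already holds on a turn-based structure with six states in which one of the two agents makes only two decisions.

## 2 Preliminaries

**Structures and Formulas.** We use the multi-stage concurrent game structures $\mathcal G=(S,s_0,\Xi,\mathscr M,\delta,d,\mathbf{AP},L)$ of [2], with $m=|\Xi|\ge2$ agents. In each round, agent $\xi$ picks a move knowing the moves of all agents whose stage is below $d(\xi)$. The function $\delta$ maps the state and the move vector to the next state.

As in [3], a *linear* formula has the form
$$\mathbb Q_0\pi_0\cdots\mathbb Q_j\pi_j.\ \psi,$$
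where $\psi$ is an LTL formula over atoms $a_{\pi_i}$, and each $\mathbb Q_i$ is $\langle\!\langle A\rangle\!\rangle$ or its dual $\neg\langle\!\langle A\rangle\!\rangle\neg$. The formula $\langle\!\langle A\rangle\!\rangle\pi.\varphi$ holds if, given the paths bound so far, $A$ has strategies all of whose outcomes from $s_0$ satisfy $\varphi$ when bound to $\pi$.

$\mathrm{MC}(\mathcal G,k,l)$ is the problem of deciding $\mathcal G\models\varphi$ for linear $\varphi$ with $k$ complex and $l$ simple quantifiers. Thus $j=k+l-1$. The parameters $\mathcal G,k,l$ are fixed, and $n=|\varphi|$. We set $\exp_0(x)=x$ and $\exp_{h+1}(x)=2^{\exp_h(x)}$. The class $h$-EXPSPACE is space $\exp_h(n^{O(1)})$, so $0$-EXPSPACE is PSPACE.

**Game Graphs.** A *game graph* $H$ has a finite vertex set $V$ and an initial vertex $v_0$. Every vertex is reachable, has a successor, and is owned by player $\exists$ or player $\forall$. We write $\bar P$ for the opponent of $P$. The *dual* graph swaps the owners. A *component* is a strongly connected component.

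Each coalition $A$ yields a graph $H_A$. At each state, call two moves of an agent equivalent if exchanging them never changes the successor, and keep one move per class. List the agents by stage, with the members of $A$ first within each stage. A vertex is a state together with kept moves for a proper initial segment of this list. The next agent extends the segment, and the vertex belongs to $\exists$ iff that agent is in $A$. After $m$ steps the play enters the successor state.

This is the order of moves used in [2]. As there, $\langle\!\langle A\rangle\!\rangle\pi.\varphi$ holds iff $\exists$ wins $H_A$ with objective $\varphi$. The dual quantifier corresponds to the dual graph. We call the graphs $H_A$ and their duals the *graphs of* $\mathcal G$.

For $W\subseteq(\Gamma\times V)^\omega$, let $\mathrm{Win}(H,W)$ be the set of $w\in\Gamma^\omega$ for which $\exists$ can force a play $p$ with $w\otimes p\in W$. Here $\otimes$ is the letterwise product. For $x\in(\Gamma\times V)^*$, define $\mathrm{Win}(x,v)$ in the same way, with plays starting at $v$ and objective $x\cdot(w\otimes p)\in W$. All our objectives are $\omega$-regular, so all games are determined.

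**Automata.** APA, NBA and DPA stand for alternating parity, nondeterministic Büchi and deterministic parity automata. We use the following standard results.

**Theorem 1** ([12, 13, 15, 18]). *LTL formulas translate to APAs, and APAs can be complemented, in polynomial time. An APA with $b$ states translates to an NBA, and an NBA with $b$ states to a DPA, in polynomial space. In both cases the result has $2^{b^{O(1)}}$ states, and the DPA has $b^{O(1)}$ colours. A DPA yields NBAs for its language and its complement in logarithmic space.*

## 3 Types of Game Structures

**Definition 2.** A *fork* is a vertex $v$ with two distinct successors $u,u'$ such that the edge $(v,u)$ lies on a cycle. The fork belongs to the owner of $v$, and $u'$ is its *exit*. It is *internal* if $u'$ lies in the component of $v$.

A word $P_1\cdots P_g$ over $\{\exists,\forall\}$ is a *pattern* if there are forks of $P_1,\dots,P_g$, not necessarily distinct, each reachable from the exit of its predecessor. For players $P$ and $R$, we call

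- $RP\bar P$ a *(1,2)-pattern*,
- $P\bar PR$ a *(2,1)-pattern*,
- $P\bar PR\bar R$ a *(2,2)-pattern*.

Patterns are closed under subsequences, so a (2,2)-pattern contains the other two kinds.

**Definition 3.** $\mathcal G$ is *flat* if none of its graphs has an internal fork. Otherwise its type and its cost $c(k)$ are as follows.

| Type | Patterns occurring in graphs of $\mathcal G$ | $c(k)$ |
|---|---|---|
| I | no (1,2) | $k$ |
| II | (1,2), but no (2,1) | $k+\min(k,1)$ |
| III | (1,2) and (2,1), but no (2,2) | $\lceil 3k/2\rceil$ |
| IV | (2,2) | $2k$ |

Lower bounds need some assumption on the labels, since a constant labelling makes model checking easy. We call $\mathcal G$ *transparent* if $L$ is injective and, at each state, distinct vectors of kept moves lead to distinct successors. Every turn-based structure with an injective labelling is transparent. Any structure becomes transparent if states record the last move vector and are named by propositions.

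**Theorem 4.** *Let $k\ge0$ and $l\ge1$. If $\mathcal G$ is flat, then $\mathrm{MC}(\mathcal G,k,l)$ is in PSPACE. Otherwise it is in $(c(k)+l-1)$-EXPSPACE, and it is complete for this class if $\mathcal G$ is transparent.*

Without simple quantifiers, the upper bound of [2] is $2k$-EXPTIME. We obtain the following.

**Theorem 5.** *Let $k\ge1$. For types I–III, $\mathrm{MC}(\mathcal G,k,0)$ is in $(c(k)-1)$-EXPSPACE. For every transparent non-flat $\mathcal G$, it is $c(k-1)$-EXPSPACE-hard. The bounds match for type I, for type II with $k\ge2$, and for type III with even $k$.*

**Examples.** Let $\mathit{wait}(\xi)$ be one state of agent $\xi$ with a loop. Let $\mathit{free}(\xi)$ be two states of $\xi$ with all four edges among them. Chain such phases by single edges, and let the last phase lead to an absorbing state. Then:

- $\mathit{wait}(1),\mathit{free}(2)$ has type I.
- $\mathit{free}(1),\mathit{wait}(2)$ has type II.
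- $\mathit{free}(1),\mathit{free}(2)$ has type III.
- $\mathit{free}(1),\mathit{wait}(2),\mathit{wait}(1),\mathit{wait}(2)$ has type IV.

## 4 Model Checking by Type

Let $H_i$ be the graph of $\mathbb Q_i$. Let $W_j$ be the set of products of plays whose state sequences satisfy $\psi$, and put $W_{i-1}=\mathrm{Win}(H_i,W_i)$. Then $\mathcal G\models\varphi$ iff $\exists$ wins $H_0$ with objective $W_0$.

An object has *height* $h$ if it can be computed from $\varphi$ in time $\exp_h(n^{O(1)})$. We write

- $W\in\mathsf A(h)$ if $W$ has an APA of height $h$,
- $W\in\mathsf N(h)$ if both $W$ and its complement have NBAs of height $h$,
- $W\in\mathsf D(h)$ if $W$ has a DPA of height $h$.

By Theorem 1, we have $W_j\in\mathsf A(0)$, using an automaton that reads every $m$-th letter. Moreover,
$$\mathsf D(h)\subseteq\mathsf N(h)\subseteq\mathsf A(h)\subseteq\mathsf N(h+1),\qquad \mathsf N(h)\subseteq\mathsf D(h+1).$$

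### 4.1 Splitting a Game

A vertex is *fork-free* if no fork is reachable from it. It is *shallow* if the subgraph reachable from it has no pattern $P\bar P$. We split a graph into a lower part, which we evaluate by looking ahead in $w$, and the remaining upper part.

A successor-closed set $T$ *has tests of height $h$* if there are an APA $\mathcal T$ over $\Gamma$ of height $h$, and a deterministic transition system $\mathcal M$ over $\Gamma\times V$ of height $h+1$, with the following property. For $v\in T$, whether $w\in\mathrm{Win}(x,v)$ depends only on

- the vertex $v$,
- the state that $\mathcal M$ reaches on $x$,
- the set of states from which $\mathcal T$ accepts $w$,

and the table of this dependence has height $h+1$.

The next three lemmas are proved in Appendix A.

**Lemma 6.** *If $W\in\mathsf N(h)$ and $v_0$ is fork-free, then $\mathrm{Win}(H,W)\in\mathsf N(h)$. If $W\in\mathsf A(h)\cap\mathsf D(h+1)$, then the fork-free vertices have tests of height $h$.*

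**Lemma 7.** *Let $W\in\mathsf N(h)$. Then the shallow vertices have tests of height $h$. If $v_0$ is shallow, then $\mathrm{Win}(H,W)\in\mathsf D(h+1)$.*

**Lemma 8.** *Let $W\in\mathsf D(h+1)$, and let $T$ have tests of height $h$. Suppose that $K=V\setminus T$ contains $v_0$ and that every vertex of $K$ has a successor in $K$. Then $\mathrm{Win}(H,W)=\mathrm{Win}(H[K],W')$ for some $W'\in\mathsf N(h+1)$, where $H[K]$ is the induced subgraph.*

### 4.2 Eliminating One Quantifier

**Proposition 9.** *Let $U=\mathrm{Win}(H,W)$.*

1. *If $W\in\mathsf D(h)$, then $U\in\mathsf A(h)$.*
2. *If one player owns all vertices and $W\in\mathsf A(h)$, then $U\in\mathsf A(h+1)\cap\mathsf D(h+2)$.*
3. *If $H$ has no (2,2)-pattern and $W\in\mathsf A(h)$, then $U\in\mathsf D(h+3)$.*
4. *If $H$ has no (2,1)-pattern and $W\in\mathsf A(h)\cap\mathsf D(h+1)$, then $U\in\mathsf D(h+2)$.*
5. *If $H$ has no (1,2)-pattern and $W\in\mathsf N(h)$, then $U\in\mathsf N(h+1)$.*

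*In items 2–5, the resulting DPA, respectively pair of NBAs, is computed in polynomial space from automata whose height is smaller by one.*

*Proof.* Items 1 and 2 are the constructions of [2]. For item 1, take the product of $H$ and the DPA, branching disjunctively at vertices of $\exists$ and conjunctively at vertices of $\forall$. For item 2, project an NBA for $W$ or for its complement.

Let $T$ be the set of shallow vertices in items 3 and 5, and the set of fork-free vertices in item 4. If $v_0\in T$, Lemma 7 gives the claim directly. Otherwise, every vertex of $K=V\setminus T$ reaches a cycle inside $K$, so Lemma 8 applies.

*Item 3.* We have $W\in\mathsf N(h+1)\subseteq\mathsf D(h+2)$. Lemmas 7 and 8 give $W'\in\mathsf N(h+2)$. A pattern $P\bar P$ of $H[K]$ would have its last exit in $K$, and would therefore extend to a (2,2)-pattern of $H$. So $H[K]$ is shallow, and Lemma 7 gives $U\in\mathsf D(h+3)$.

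*Item 4.* Lemmas 6 and 8 give $W'\in\mathsf N(h+1)$. A pattern $P\bar P$ of $H[K]$ would extend to a (2,1)-pattern. So Lemma 7 gives $U\in\mathsf D(h+2)$.

*Item 5.* We have $W\in\mathsf D(h+1)$, and Lemmas 7 and 8 give $W'\in\mathsf N(h+1)$. A fork of $H[K]$ would extend to a (1,2)-pattern. So $H[K]$ is fork-free, and Lemma 6 applies.

For the space bound, the final DPAs come from Theorem 1 or from Lemma 11(b) in Appendix A. In item 5, all intermediate automata have states of polynomial length in the given NBAs, and their transitions are computable in polynomial space. ∎

To add up the costs, put $\mathsf C(h)=\mathsf A(h)$ and $\mathsf C(h+\frac12)=\mathsf A(h+1)\cap\mathsf D(h+2)$ for integers $h$. These classes increase with their argument, and $\mathsf C(x)\subseteq\mathsf A(\lceil x\rceil)\cap\mathsf D(\lfloor x\rfloor+2)$. By Proposition 9, one quantifier maps $\mathsf C(x)$ into the following class.

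| Graph of the quantifier | Result |
|---|---|
| arbitrary | $\mathsf C(\lfloor x\rfloor+2)$ |
| one player | $\mathsf C(\lceil x\rceil+\frac12)$ |
| no (2,2)-pattern | $\mathsf C(x+\frac32)$ |
| no (2,1)-pattern, and $x\notin\mathbb N$ | $\mathsf C(x+1)$ |

The third row is the source of the factor $3/2$. Appendix A.4 treats the outermost quantifier and the flat case, which completes the upper bounds.

## 5 Lower Bounds by Type

We use each inner path only to mark a few positions of the outermost path. A *marking sentence* over an alphabet $\Sigma$ has the form
$$\exists w\in\Sigma^\omega.\ B_1\cdots B_j.\ \theta .$$
Each *block* $B_i$ is a string $P_1p_1\cdots P_gp_g$ of quantifiers over positions. The variable $p_1$ ranges over all positions, and each later variable ranges over the positions after its predecessor in the block. The LTL formula $\theta$ speaks about the letters of $w$ and, for each variable, a proposition that holds exactly at its position.

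**Lemma 10.** *Let $H_0,\dots,H_j$ be graphs of a transparent $\mathcal G$, with quantifiers $\mathbb Q_0,\dots,\mathbb Q_j$. Suppose that $H_0$ has an internal fork of $\exists$, and that the quantifiers of each $B_i$ form a pattern of $H_i$. For fixed $\Sigma$ and fixed blocks, we can translate $\theta$ in polynomial time into $\psi$ such that the marking sentence holds iff $\mathcal G\models\mathbb Q_0\pi_0\cdots\mathbb Q_j\pi_j.\psi$.*

The word $w$ will encode a computation whose cells are addressed by nested counters, as in Stockmeyer's construction [17]. To compare two counters, we descend into both of them. Within one block, all steps into the earlier counter must precede all steps into the later one. Under this constraint, a (2,2)-pattern descends two levels, and a (1,2)-pattern followed by a (2,1)-pattern descends three. Appendix B gives the proofs.

## 6 Related Work

**Strategic Hyperproperties.** The closest results are those of Beutner and Finkbeiner [2, 3]. They include the upper bound for type IV and its tightness on one structure. The journal version [3] also studies the complexity in the size of the system. Their algorithm for a fragment of Hyper Strategy Logic [4] likewise spends two exponentials per block.

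**Restricted Structures.** Bonakdarpour and Finkbeiner [5] study HyperLTL on trees and acyclic graphs, which are flat. Mascle and Zimmermann [11] prove Tower-hardness for a fixed Kripke structure. The bounds for $k=0$ on general structures are known [14].

**Automata.** Geffert [7] studies the succinctness of finite automata with boundedly many alternations. Game quantifiers with parameters, and look-ahead annotations, appear in [10]. Our ordering of runs by age borrows from Safra's construction [15].

## 7 Conclusion

For $l\ge1$, we have replaced the term $2k$ in the complexity of linear HyperATL* by its exact value on every transparent non-flat structure. For $l=0$, our bounds leave a gap for type II with $k=1$, type III with odd $k$, and type IV. For structures that are not transparent, we prove only upper bounds. We do not treat quantifiers below temporal operators or the parallel composition of quantifiers.

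## References

1. R. Alur, T. Henzinger, O. Kupferman. Alternating-time temporal logic. *J. ACM* 49(5), 2002.
2. R. Beutner, B. Finkbeiner. A temporal logic for strategic hyperproperties. CONCUR 2021. arXiv:2107.02509.
3. R. Beutner, B. Finkbeiner. HyperATL*: A logic for hyperproperties in multi-agent systems. *LMCS* 19(2), 2023.
4. R. Beutner, B. Finkbeiner. Hyper Strategy Logic. AAMAS 2024.
5. B. Bonakdarpour, B. Finkbeiner. The complexity of monitoring hyperproperties. CSF 2018.
6. J. Ferrante, C. Rackoff. *The Computational Complexity of Logical Theories.* Springer, 1979.
7. V. Geffert. An alternating hierarchy for finite automata. *TCS* 445, 2012.
8. Y. Gurevich, L. Harrington. Trees, automata, and games. STOC 1982.
9. A. Kučera, J. Strejček. The stuttering principle revisited. *Acta Informatica* 41, 2005.
10. D. Kuperberg, D. Niwiński, P. Parys, M. Skrzypczak. Generalised quantifiers based on Rabin-Mostowski index. arXiv:2601.04739, 2026.
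11. C. Mascle, M. Zimmermann. The keys to decidable HyperLTL satisfiability: Small models or very simple formulas. CSL 2020.
12. D. Muller, P. Schupp. Simulating alternating tree automata by nondeterministic automata. *TCS* 141, 1995.
13. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *LMCS* 3(3), 2007.
14. M. Rabe. *A Temporal Logic Approach to Information-Flow Control.* PhD thesis, Saarland University, 2016.
15. S. Safra. On the complexity of ω-automata. FOCS 1988.
16. A. P. Sistla, E. Clarke. The complexity of propositional linear temporal logics. *J. ACM* 32(3), 1985.
17. L. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic.* PhD thesis, MIT, 1974.
18. M. Vardi. An automata-theoretic approach to linear temporal logic. LNCS 1043, 1996.

## A Additional Material for Section 4

### A.1 Fork-Free Games and Pruning

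*Proof of Lemma 6.* Below a fork-free vertex $v$, every vertex on a cycle has exactly one successor. Hence there are finitely many plays $p$ from $v$, and all are ultimately periodic. The set $\mathrm{Win}(x,v)$ is a fixed positive Boolean combination of the conditions $x\cdot(w\otimes p)\in W$. This gives the first claim.

For the second claim, let $\mathcal A$ be the APA for $W$. Let $\mathcal T$ have, for each such play $p$ and each state $q$ of $\mathcal A$, a state that checks whether $\mathcal A$ accepts $w\otimes p$ from $q$. Let $\mathcal M$ be the DPA for $W$. Words $x$ leading to the same state of $\mathcal M$ have the same $\mathrm{Win}(x,v)$. To fill in the table, choose a shortest such $x$ and evaluate $\mathcal A$ backwards along it. ∎

*Proof of Lemma 8.* Fix $w$ and a play $p$ of $H[K]$. Say that the owner of $p(t)$ *can finish* at time $t$ if $p(t)$ has a successor in $T$ from which that player wins, given the history $(w\otimes p)[0,t]$. Let $W'$ award the play to the player who can finish first. If nobody ever can, $W'$ agrees with $W$.

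A winning strategy of $P$ for $W'$ yields a winning strategy in $H$: follow it, and finish at the first opportunity. The opponent is never the first who can finish. If the opponent enters $T$ nevertheless, then $P$ wins from there. So the two games have the same winner.

Annotate each position $t$ of $w$ with the set of states from which $\mathcal T$ accepts $w[t+1,\infty)$. An APA with $O(|\mathcal T|)$ states checks the annotation by starting copies of $\mathcal T$ and of its complement. Thus an NBA of height $h+1$ checks it. On annotated words, $W'$ is recognized by the product of $\mathcal M$ and the DPA for $W$, with two added sinks. Guessing and checking the annotation gives NBAs of height $h+1$ for $W'$ and for its complement. ∎

### A.2 Races

A *race automaton* is a complete NBA with a set of *committed* states. This set is closed under transitions and contains all accepting states.

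For a set $I$ of states, let $\tau(I,w)$ be the least time at which some accepting run from $I$ on $w$ is committed. If there is no accepting run, $\tau(I,w)=\infty$. Define
$$\mathrm{Race}(I,J)=\{w\mid\tau(I,w)<\tau(J,w)\}.$$

**Lemma 11.** *Let $\mathcal B$ be a race automaton with $b$ states.*

*(a) We can construct in polynomial time an APA such that the set of its states accepting $w$ determines, in polynomial time, whether $w\in\mathrm{Race}(I,J)$, for all $I,J$.*

*(b) For a fixed Boolean combination of races of $\mathcal B$, we can construct a DPA in polynomial space.*

*Proof.* (a) The APA contains $\mathcal B$ and a complement copy with states $\bar q$. For each two uncommitted states it also has a state $(q,q')$ of odd colour. Define
$$\mathit{cmp}(q,q')=\begin{cases}q\wedge\bar q'&\text{if $q'$ is committed,}\\ q&\text{if only $q$ is committed,}\\ (q,q')&\text{otherwise.}\end{cases}$$
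The transition of $(q,q')$ on a letter is $\bigvee_r\bigwedge_{r'}\mathit{cmp}(r,r')$, where $r$ and $r'$ range over the successors of $q$ and $q'$ on that letter.

We claim that $\mathit{cmp}(q,q')$ holds on $w$ iff $\tau(q,w)<\tau(q',w)$. This is clear in the first two cases, since $\tau$ is $0$ or $\infty$ on committed states. On an uncommitted state, $\tau$ is one plus its minimum over the successors. If the inequality holds, always choosing $r$ with minimal $\tau$ therefore gives an accepting run. Conversely, an accepting run has finitely many nodes labelled by pairs, by König's lemma. Induction over these nodes gives the inequality.

Finally, $w\in\mathrm{Race}(I,J)$ iff some $q\in I$ accepts $w$ and satisfies $\mathit{cmp}(q,q')$ for all $q'\in J$.

(b) Consider one race, and place $I$ and $J$ in disjoint copies of $\mathcal B$. Suppose a committed state $q$ is reachable at time $t$. Its *birth* is the least commit time of a run of length $t$ from $I\cup J$ to $q$. Its *rank* is the number of distinct smaller births present at time $t$.

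A deterministic transition system with $2^{b^{O(1)}}$ states maintains the reachable states and their ranks. Indeed, a committed state inherits the least birth among its reachable committed predecessors. If it has none, its birth is the current time, which exceeds all earlier births.

Call a time $s$ *permanent* if it is the birth of some state at every time $t\ge s$. Along an accepting run, the birth never increases, so it stabilizes at some $s$. The rank then stabilizes at the number of permanent times below $s$. Replacing a prefix of the run shows that $s$ is the commit time of an accepting run in the same copy. Hence $s\ge\tau(I,w)$ for runs from $I$.

An accepting run that commits at time $\tau(I,w)$ keeps this birth forever. So $\tau(I,w)$, if finite, is permanent. The same statements hold for $J$. Consequently, $\tau(I,w)<\tau(J,w)$ iff, for some $i\le2b$, there is an accepting run with limit rank at most $i$ from $I$ but none from $J$.

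Each of these $O(b)$ conditions is recognized by an NBA with $O(b)$ states that reads $w$ together with the ranks. Determinize these NBAs for all races in the combination, and take the product with the systems that compute the ranks. Acceptance now depends only on which of polynomially many colours occur infinitely often. A latest appearance record [8] yields a DPA with $2^{b^{O(1)}}$ states, computable in polynomial space. ∎

### A.3 Shallow Games

Let $\mathcal B^\exists$ and $\mathcal B^\forall$ be NBAs for $W$ and its complement. Put $C=|V|^{|V|}$.

**Lemma 12.** *We can construct in logarithmic space a race automaton with the following property. For shallow $v$, the set $\mathrm{Win}(x,v)$ is a Boolean combination of its races, and the form of the combination depends only on $v$. Each nonempty set of initial states in it consists of a fixed control state paired with all $C$-tuples of states that one automaton $\mathcal B^P$ reaches on $x$.*

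*Proof.* Call a vertex *$P$-pure* if all forks reachable from it belong to $P$. Purity is inherited by successors. Below a shallow vertex, the exit of a fork of $P$ is $P$-pure.

Below a $P$-pure vertex $u$, player $\bar P$ has a choice only at vertices that lie on no cycle. So each strategy of $P$ has at most $C$ outcomes. A *$P$-bundle* is a $C$-tuple of plays from $u$ whose set of prefixes is closed under the moves of $\bar P$. Player $P$ wins from $u$ iff all plays of some $P$-bundle are won by $P$. For one direction, list the outcomes of a winning strategy. For the other, $P$ stays inside the bundle, and the resulting play belongs to it because the bundle is finite.

A safety automaton of constant size checks that a tuple of plays is a bundle. An NBA can therefore guess a winning bundle while running $C$ copies of $\mathcal B^P$.

The winner from $v$ is a fixed Boolean function of the winners after the walks $z$ of $|V|$ steps from $v$. If $z$ ends in a pure vertex, the winner after $z$ is given by an NBA as above, whose plays first follow $z$. Any NBA language has the form $\mathrm{Race}(I,\emptyset)$, with all states committed.

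Otherwise, no vertex of $z$ is pure. A non-pure vertex on a cycle has exactly one non-pure successor, namely its successor on the cycle, since every other successor is the exit of a fork. As $z$ repeats a vertex, it ends on such a cycle. It thus extends to a unique play $p_z$ through non-pure vertices. Every edge that leaves $p_z$ after $z$ at a vertex of $P$ leads to a $P$-pure vertex.

Let $t_P$ be the first time after $z$ at which $P$ can leave $p_z$ and win, or $\infty$ if there is none. The times $t_\exists$ and $t_\forall$ cannot be equal and finite. A player $P$ who leaves before time $t_P$ loses. Hence $\exists$ wins after $z$ iff
$$t_\exists<t_\forall,\qquad\text{or}\qquad t_\forall=\infty\ \text{ and $\exists$ wins the play $p_z$.}$$
For each $P$, an NBA follows $p_z$, guesses an exit of $P$, commits, and guesses a winning $P$-bundle. It runs $C$ copies of $\mathcal B^P$ throughout. The first condition is a race between these two NBAs, and the second is a Boolean combination of NBA languages. Take the disjoint union of all these automata, of which there are constantly many. ∎

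*Proof of Lemma 7.* For the tests, let $\mathcal M$ be the product of the subset constructions of $\mathcal B^\exists$ and $\mathcal B^\forall$, and apply Lemmas 12 and 11(a). For the DPA, apply Lemma 12 with empty $x$, and then Lemma 11(b). ∎

### A.4 Upper Bound Proof

If an automaton of height $h+1$ is produced in polynomial space from automata of height $h$, we need not store it. By recomputing its bits on demand, we can run any polylogarithmic-space algorithm on it in space $\exp_h(n^{O(1)})$.

**Types II–IV with $k\ge1$.** Suppose that $W_0\in\mathsf C(x)$.

If $\mathbb Q_0$ is simple, we convert the APA for $W_0$, or for its complement, into an NBA and test its product with $H_0$ for emptiness. This is in $\lceil x\rceil$-EXPSPACE.

Now let $\mathbb Q_0$ be complex and the type be II or III. No component of $H_0$ has internal forks of both players, since these would give a (2,2)-pattern. We solve the product of $H_0$ with the DPA for $W_0$, treating the components of $H_0$ bottom-up. In each component, only one player can choose between moves that stay inside. The positions at which the other player has a winning exit are forbidden, and what remains is a one-player parity game. There are constantly many components, so polylogarithmic space suffices. Since $W_0\in\mathsf D(\lfloor x\rfloor+2)$, the problem is in $(\lfloor x\rfloor+1)$-EXPSPACE.

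It remains to compute $x$ from the table in Section 4.2.

- *Type II.* Start from $W_j\in\mathsf C(\frac12)$. Each quantifier adds one, so $x=j+\frac12$. Both cases give $k+l$.
- *Type III.* If $\mathbb Q_0$ is simple, then $x=\frac32k+l-1$. Otherwise $x=\frac32(k-1)+l$. Both cases give $\lceil3k/2\rceil+l-1$.
- *Type IV, $l\ge1$.* If $\mathbb Q_0$ is simple, then $x=2k+l-1$. Otherwise, the innermost simple quantifier is applied at an integer and adds only $\frac12$, so $x=2(k-1)+l-\frac12$. The product parity game then has height $2k+l-1$, and we solve it in space polynomial in its size.

**Type I, or $k=0$.** No $H_i$ has a (1,2)-pattern. Since $W_j\in\mathsf N(1)$, Proposition 9(5) gives $W_0\in\mathsf N(j+1)$, with NBAs produced in space $\exp_j(n^{O(1)})$. We show that this space also suffices for the outermost game.

**Lemma 13.** *In this case, for every fixed cycle $y$ of $H_0$ there is an $e$ with $1\le e\le\exp_{j+1}(n^{O(1)})$ such that $xy^ew\in W_0\iff xy^{2e}w\in W_0$ for all $x,w$.*

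*Proof.* The length of $y$ is a multiple of $m$. For $j=0$ we can take $e=n+2$, because an LTL formula cannot count repetitions of a factor beyond its own size [9].

For $j\ge1$, we have $W_0=\mathrm{Win}(H_1,W_1)$ with $W_1\in\mathsf N(j)$. We claim that $W_0$ is defined by a first-order sentence of constant size over positions. Its atoms are order comparisons and NBA languages of height $j$, evaluated on the word with some positions marked.

A race has such a definition: some position is a commit time of an accepting run from $I$, and no position up to it is one from $J$. By Lemma 12, this settles the case of a shallow initial vertex. Otherwise, the proof of Proposition 9(5) expresses $W_0$ as a Boolean combination of conditions $w\otimes p\in W'$, for finitely many ultimately periodic plays $p$. Each condition is first-order in "$w\otimes p\in W_1$", "$p(t)=v$" and "the owner can finish at time $t$". The last is a Boolean combination of races started at $t+1$. Their automata obtain their initial states by running $C$ copies of $\mathcal B^P$ along $p$ up to the mark $t$. This proves the claim.

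Let $q$ be the quantifier rank of the sentence and $b$ the total number of states in its atoms. Choose $e_0\le2^{b^2}$ such that the Boolean transition matrix of the unmarked word $y^{e_0}$ is idempotent. For $i\ge2^{q+1}$, play the $q$-round Ehrenfeucht–Fraïssé game on $x(y^{e_0})^iw$ and $x(y^{e_0})^{i+1}w$. Duplicator copies moves in $x$ and $w$. On the factors $y^{e_0}$ she uses the standard strategy for linear orders and preserves offsets. At the end, corresponding stretches of unmarked factors are both empty or both nonempty. All atoms then agree, by idempotency. So $e=2^{q+1}e_0$ works. ∎

The outermost game has no parameter word. A race is then evaluated by shortest-path and emptiness tests, in polylogarithmic space. If the initial vertex of $H_0$ is shallow, Lemma 12 finishes the proof.

Otherwise, let $K$ be the set of non-shallow vertices. For each of the finitely many plays $p=xy^\omega$ of $H_0[K]$, we must find out who can finish first. Whether the owner can finish at time $t$ depends only on $p(t)$ and on the residual of $W_0$ after $p[0,t]$. By Lemma 13, it suffices to try the times $t\le|x|+2e|y|$.

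We store $t$ in binary. For each $t$ we evaluate the races of Lemma 12, testing membership in their initial sets by guessing runs along $p[0,t]$. If nobody can finish, we test $p\in W_0$. All of this fits into space $\exp_j(n^{O(1)})$, and $j=k+l-1$.

**Flat Structures.** Every component is a single vertex or a simple cycle. A play is thus determined by the at most $|V|$ edges on which it changes components, and the times at which it does so. The statement "the play is at $v$ at time $t$" is first-order in these data, over $(\mathbb N,<)$ with congruences modulo a fixed number.

Each game is equivalent to one with at most $|V|$ stages. On a cycle, $\exists$ announces when and how she will leave, possibly never, and $\forall$ either accepts or leaves earlier. At a vertex on no cycle, the owner picks an edge. Every path quantifier therefore becomes a constant number of first-order quantifiers.

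With the usual translation of LTL, we obtain an equivalent first-order sentence in polynomial time. Writing each time as a quotient and a remainder removes the congruences. The first-order theory of $(\mathbb N,<)$ is in PSPACE [6].

This proves the upper bounds of Theorems 4 and 5. ∎

## B Additional Proofs for Section 5

### B.1 Proof of Lemma 10

By transparency, the labels of two consecutive states determine all vertices of the round between them. So every property of a bounded segment of a play is expressible with next operators. Let $\nu$ bound the number of vertices of the graphs.

**The Outermost Path.** Let $\alpha$ and $\beta$ be simple cycles that start with the two edges of the internal fork of $H_0$. Choose a sufficiently large multiple $N$ of $\nu!$. Encode the $i$-th letter of $\Sigma$ by
$$\beta^{N-1}\alpha^i\beta\alpha^{N-i}.$$
All codewords have the same length $\lambda=N(|\alpha|+|\beta|)$. This is a multiple of $m$ and of the length of every simple cycle.

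Let $z_0$ be a shortest walk to the fork, padded with copies of $\alpha$ to length at least $\nu$. The *intended* plays consist of $z_0$ followed by codewords. We call the time intervals of these codewords *windows*.

In an intended play, $\beta^{N-1}$ occurs only at the starts of windows. LTL can therefore recognize window starts, letters, and intended plays. It can also simulate temporal operators on windows: next becomes $\lambda/m$ next operators, and until is relativized to window starts.

We *blame* $\forall$ for a play that first leaves $z_0\{\alpha,\beta\}^\omega$ at a vertex of $\forall$. This is expressible with one until operator. Player $\exists$ owns the only vertex at which $z_0\{\alpha,\beta\}^\omega$ branches, so she can choose any word $w$ unless $\forall$ takes the blame.

**The Inner Paths.** Consider a block $P_1p_1\cdots P_gp_g$ and forks witnessing this pattern. Let $Z_i$ be a simple cycle through the non-exit edge of the $i$-th fork. Let $Z_{g+1}$ be a simple cycle reachable from the last exit. Let $z$ be an initial walk of length $|z_0|$ that ends at a vertex $r_1$ of $Z_1$.

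Inductively, define two walks of $\lambda$ steps from $r_i$.

- The walk $u_i$ circles $Z_i$, and so returns to $r_i$.
- The walk $v_i$, for $i\le g$, circles $Z_i$ for $i\nu$ steps, continues to the fork, and takes the exit. It then proceeds to $Z_{i+1}$ and circles it. Its end is $r_{i+1}$.

The first time at which $v_i$ uses a second edge out of some vertex lies in $[i\nu,(i+1)\nu)$. So the walks $v_i$ differ from each other and from all $u_{i'}$. The intended plays are
$$z\,u_1^*v_1\cdots u_g^*v_g\,u_{g+1}^\omega .$$
The proposition for $p_i$ is translated as "this window is $v_i$".

For any other play we blame one player. If the play leaves the prefixes of intended plays, we blame the owner of the vertex at which it first does so. If it repeats $u_i$ forever, for some $i\le g$, we blame $P_i$. Being intended and being blamed on $\forall$ are both expressible with $g+1$ nested until operators on windows.

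The intended plays branch only where $u_i$ and $v_i$ separate, and that vertex belongs to $P_i$. Hence, among players who avoid blame, the game consists exactly of $P_1,\dots,P_g$ choosing $p_1<\dots<p_g$ in turn.

**The Formula.** Let $\psi_{j+1}$ be the translation of $\theta$, and put
$$\psi_i=(\pi_i\text{ is blamed on }\forall)\ \vee\ \big((\pi_i\text{ is intended})\wedge\psi_{i+1}\big).$$
If $\pi_i$ is not intended, the value of $\psi_i$ does not depend on the later paths, and the blamed player loses. Induction on the prefix shows that $\psi=\psi_0$ is as required. ∎

### B.2 Encoding a Turing Machine

Let $h=c(k)+l-1$. We first construct marking sentences that are $h$-EXPSPACE-hard. If $h=0$, there are no blocks, and this is the PSPACE-hardness of LTL satisfiability [16], which holds over a fixed alphabet.

Let $h\ge1$. Fix a deterministic machine $M$ that halts within space $\exp_h(n)$, where $n$ now denotes a polynomial in the length of its input. We let halting configurations repeat forever.

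**Trees.** The word $w$ lists an infinite sequence of finite trees in preorder. Each letter gives the level of its node. Roots have level $h+1$ and count as siblings of each other. Leaves have level $0$.

Nodes below level $h$ are labelled with a bit. Nodes of level $h$ are tape cells, labelled with the contents of the cell and its two neighbours, including the head and its state.

The *value* of a node of level $1,\dots,h$ is the number written by the bits of its children, most significant first. A node of level $i\ge2$ is *good* if its children have the values $0,1,\dots,\exp_{i-1}(n)-1$, in this order. For a good node $y$, let $y[x]$ be the child of $y$ that has the same value as $x$.

The following *local conditions* are expressible in LTL with polynomial size.

1. The word lists trees as described, and each node of level 1 has $n$ children.
2. Below each node of level at least 2, the first child has value $0$. A child's value consists only of ones iff it is the last child. Consecutive siblings of level 1 have consecutive values.
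3. Labels of adjacent cells overlap consistently, with border symbols at both ends. The first root carries the initial configuration, and no rejecting state occurs.

For $1\le i\le h$ we add a *global condition*.

> $(G_i)$ If $x$ has level $i+1$ and next sibling $y$, then for every child $x'$ of $x$, the label of $y[x']$ lies in $B(x')$.

For $i<h$, the set $B(x')$ contains only the bit of $x'$, flipped iff all later siblings of $x'$ carry a one. For $i=h$, it contains the labels whose middle entry is the new content that $M$ computes from the label of $x'$. In both cases, LTL formulas at $x'$ determine $B(x')$.

Nodes of level 2 are good by condition 2. Suppose that the nodes of levels $2,\dots,i+1$ are good, with $i<h$. Then $(G_i)$ says that the values of siblings of level $i+1$ increase by one. With condition 2, the nodes of level $i+2$ are good. Finally, $(G_h)$ says that consecutive roots carry consecutive configurations. So a word satisfying all conditions exists iff $M$ accepts.

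By this induction, it suffices to express each $(G_i)$ correctly under the assumption that the nodes of levels $2,\dots,i+1$ are good.

### B.3 Comparing Counters

Let $x$ precede $y$, in disjoint subtrees. We use four kinds of *claims* of index $i$.

- $\mathrm{Eq}_i(x,y)$ and $\mathrm{Neq}_i(x,y)$: both nodes have level $i$, and their values are equal, respectively different.
- $\mathrm{Left}_i(x,y,B)$: the levels are $i+1$ and $i$, and the label of $x[y]$ is in $B$.
- $\mathrm{Right}_i(x,y,B)$: the levels are $i$ and $i+1$, and the label of $y[x]$ is in $B$.

Write $\ell(x')$ for the label of $x'$, and let $x'$ range over the children of $x$. For good nodes,
$$\begin{aligned}
\mathrm{Left}_i(x,y,B)&\iff\exists x'.\ \ell(x')\in B\wedge\mathrm{Eq}_i(x',y)\\
&\iff\forall x'.\ \ell(x')\in B\vee\mathrm{Neq}_i(x',y),\\
\mathrm{Eq}_i(x,y)&\iff\forall x'.\ \mathrm{Right}_{i-1}(x',y,\{\ell(x')\})&&(i\ge2),\\
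\mathrm{Neq}_i(x,y)&\iff\exists x'.\ \mathrm{Right}_{i-1}(x',y,\{1-\ell(x')\})&&(i\ge2).
\end{aligned}$$
We call these *left moves*. Their mirror images quantify over the children of $y$ and are *right moves*. We combine moves into four kinds of blocks, writing $\mathrm E_i$ for $\mathrm{Eq}_i$ or $\mathrm{Neq}_i$.

| Block | From | Left moves | Right moves | To |
|---|---|---|---|---|
| (1,1) | $\mathrm E_i$ | $R$ | $R$ | $\mathrm E_{i-1}$ |
| (1,2) | $\mathrm E_i$ | $R$ | $P\bar P$ | $\mathrm{Left}_{i-2}$ |
| (2,1) | $\mathrm{Left}_i$ | $P\bar P$ | $R$ | $\mathrm E_{i-1}$ |
| (2,2) | $\mathrm{Left}_i$ | $P\bar P$ | $R\bar R$ | $\mathrm{Left}_{i-2}$ |

In the first two rows, $R$ is $\forall$ if the block starts from $\mathrm{Eq}$, and $\exists$ if it starts from $\mathrm{Neq}$. All other choices of $P$ and $R$ are free. Children follow their parents, and left moves precede right moves. Thus the positions chosen within a block increase, as marking sentences require.

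**Choosing the Blocks.** In a transparent structure, $H_A$ has an internal fork iff some state has two successors in its own component of the state graph. This does not depend on $A$. Since $\mathcal G$ is not flat, every $H_A$ has an internal fork, and repeating it gives a pattern $RR$. So (1,1)-blocks are available for both simple and complex quantifiers.

The other blocks are available for complex quantifiers whenever $\mathcal G$ has the corresponding pattern. Passing to the dual graph gives the required first letter.

Start from $\mathrm{Eq}_{h+1}$. Use $l-1$ blocks (1,1) for the inner simple quantifiers, followed by these $k$ blocks:

- Type I: only (1,1).
- Type II: (1,1) for all but the last block, which is (1,2).
- Type III: (1,2) and (2,1) alternately, starting with (1,2).
- Type IV: first (1,2), then only (2,2).

In each case the index drops by $c(k)+l-1=h$ in total. The sequence therefore ends in $\mathrm E_1$ or $\mathrm{Left}_1$.

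**The Sentence.** The first quantifier is universal, and we let it range over all positions $x'$. Suppose that $x'$ has level $i\in\{1,\dots,h\}$ and that its parent has a next sibling $y$. Then we continue with the claim $\mathrm{Right}_i(x',y,B(x'))$, just as after a left move from $\mathrm{Eq}_{i+1}$. For any other $x'$ the check succeeds.

We follow the chosen moves until we first reach $\mathrm E_1$ or $\mathrm{Left}_1$, and ignore any remaining variables. Such a claim is always reached, because $\mathrm{Right}_1$ is followed by a right move in the same block. The sequence of quantifiers does not depend on $i$, so one prefix checks all the conditions $(G_i)$.

The formula $\theta$ is the conjunction of the local conditions and this check. The check distinguishes the constantly many cases for $i$ and for the sets $B$. It relativizes each quantifier to the children of the current node, using a conjunction for $\exists$ and an implication for $\forall$, and includes the label tests of the moves.

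Being a child of a marked node is expressible with until, and so is being a child of the next sibling of its parent. It remains to express the final claims. With $\mathit{one}$ denoting the label 1, $\mathrm{Eq}_1(x,y)$ is
$$\bigwedge_{r=1}^n\big(\Diamond(x\wedge\bigcirc^r\mathit{one})\leftrightarrow\Diamond(y\wedge\bigcirc^r\mathit{one})\big),$$
and $\mathrm{Neq}_1$ is its negation. The claim $\mathrm{Left}_1(x,y,B)$ says that some child of $x$ has its label in $B$ and satisfies
$$\bigwedge_{r=1}^n\big(\bigcirc^r\mathit{one}\leftrightarrow\Diamond(y\wedge\bigcirc^r\mathit{one})\big).$$
This is correct because $y$ lies after all children of $x$. Hence $\theta$ has polynomial size, and the marking sentence holds iff $M$ accepts.

### B.4 Lower Bound Proof

For Theorem 4, apply Lemma 10 with $H_0=H_\Xi$. The resulting formula has $k$ complex and $l$ simple quantifiers, so $\mathrm{MC}(\mathcal G,k,l)$ is $(c(k)+l-1)$-EXPSPACE-hard.

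For Theorem 5, use the marking sentence for $k-1$ complex quantifiers and $l=1$. As $H_0$, take the graph of a complex quantifier, dualized if necessary so that it has an internal fork of $\exists$. The resulting formula has $k$ complex quantifiers and no simple one, so $\mathrm{MC}(\mathcal G,k,0)$ is $c(k-1)$-EXPSPACE-hard. ∎
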